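# Minimal covariant diagrams for matching at any loop order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give diagrammatic rules for matching an ultraviolet theory onto an effective field theory at any loop order, in which each diagram is one gauge-invariant operator. For every vacuum graph with generic vertices, we prove that these operators form a basis modulo integration by parts and Bianchi identities. The coefficient of each operator, at any dimension, is an explicit Schwinger integral built from the effective resistances of the graph. No operator ansatz or basis reduction is needed. The rules allow nondegenerate masses, heavy-light loops, open covariant derivatives and mixed statistics. As applications, we extend the dimension-six Universal One-Loop Effective Action to all loop orders for non-derivative interactions, and compute a two-loop correction to the triple gauge operator in the scalar triplet model.

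## 1 Introduction

Functional methods are now a standard way to match an ultraviolet (UV) theory onto an effective field theory (EFT). A covariant derivative expansion (CDE) [1] keeps gauge invariance manifest and leads to model-independent formulas, such as the Universal One-Loop Effective Action (UOLEA) [2, 3]. Zhang [4] organized the one-loop CDE into covariant diagrams. Universal results have since been extended to heavy-light loops, fermions and dimension eight [5–7], and one-loop matching has been automated [8]. Two problems were left open in [4]:

- The diagrams contain open covariant derivatives and outnumber the gauge-invariant operators. One has to list the independent operators and solve linear equations for their coefficients. No general rule for a minimal set of diagrams was found.
- The construction applies only at one loop.

There has been much progress on the second problem. Covariant formalisms valid at any loop order were developed by von Gersdorff and Santos [9, 10] and by Fuentes-Martín and collaborators [11, 12]. Two-loop applications of covariant methods include heavy scalars at dimension six [13] and the running of the Standard Model EFT [14]. These formalisms return a redundant sum of operators, which must then be reduced using integration by parts, commutators and Bianchi identities.

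The closest work on the first problem is older, and concerns the one-loop heat trace with a common mass and a scalar potential. Fliegner, Haberl, Schmidt and Schubert [15] showed that a suitable worldline Green function in Fock–Schwinger gauge makes integration by parts unnecessary. Müller [16] constructed an operator basis for this case, proved its independence, and gave an iterative reduction algorithm. Running this algorithm was the step that limited the calculation in [15].

In this paper we solve the two problems together. We introduce a new set of covariant diagrams for which the reduction can be done analytically. For any vacuum graph, at any loop order and operator dimension:

- the diagrams are in one-to-one correspondence with a basis of gauge-invariant operators;
- the coefficient of each basis operator is read off from its own diagram, by Eq. (3.5).

Here "basis" has the same meaning as in the UOLEA. The vertices are arbitrary tensors, the spacetime dimension is generic, and equations of motion are not used. A specific model can have further relations.

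Several ingredients are taken from earlier work. These are the worldline representation [17], multiloop Green functions and their interpretation as resistances [18, 19], and the use of Fock–Schwinger gauge with a Green function that vanishes on the diagonal [15]. Our basis is modelled on Müller's, which it extends to arbitrary graphs and to vertices with derivatives. Worldline integration by parts has also been used to express amplitudes through field strengths [17, 20]. The main new step is the identity (3.3), which replaces the iterative reduction by a product of factors. To our knowledge, an all-orders coefficient formula in a nonredundant basis has not been given before, even at one loop.

### 1.1 Outline of the paper

- Section 2 sets up the CDE of a general vacuum graph and removes the freedom of integrating by parts.
- Section 3 derives the diagrams and proves that they form a basis. The rules are collected in Section 3.5.
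- Section 4 gives the all-loop action through dimension six, comparisons with [4] and [15], and a two-loop example.
- Section 5 concludes. The appendices contain the integrals.

## 2 Gauge-covariant matching beyond one loop

We work in flat Euclidean space with $d=4-2\epsilon$, and write $D_\mu=\partial_\mu+A_\mu$ and $F_{\mu\nu}=[D_\mu,D_\nu]$. We assume that the regularized action is invariant under background gauge transformations.

The EFT action equals the hard part of the UV one-particle-irreducible effective action, evaluated at its stationary point with respect to the heavy fields. This was shown at two loops in [11] and to all orders in [12]. "Hard" means that every integrand is expanded in light masses and background momenta before integration. Our task is therefore to compute the derivative expansion of a vacuum graph.

### 2.1 Skeletons

We use $(-D^2+M^2)^{-1}$ as the propagator of every fluctuation, with $M=0$ for light fields. All other terms are vertices. In particular, light masses and the $U$ and $Z$ matrices of [4] are two-valent vertices. Gauge bosons are taken in Feynman gauge. For fermions we use

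$$
(\gamma\cdot D+M)^{-1}=(M-\gamma\cdot D)\Big(-D^2+M^2-\tfrac12\gamma_\mu\gamma_\nu F_{\mu\nu}\Big)^{-1}, \tag{2.1}
$$

absorb the first factor into the adjacent vertex, and treat the magnetic term as another two-valent vertex. Spin indices carried by propagators count as internal indices.

Up to its usual sign and symmetry factor, each term is then described by a connected graph $G$, which we call a *skeleton*. Each edge $e$ is oriented from a tail $t(e)$ to a head $h(e)$, and each vertex $v$ carries a gauge-covariant tensor $V_v(x)$. The amplitude is

$$
\mathcal A_G=\int\prod_v d^dx_v\,V_v(x_v)\prod_e\int_0^\infty ds_e\,e^{-s_eM_e^2}\,
\langle x_{t(e)}|D\cdots D\,e^{s_eD^2}D\cdots D|x_{h(e)}\rangle . \tag{2.2}
$$

Internal indices are contracted along the edges. We call each explicit $D$ in (2.2) a *mark*. A mark $j$ belongs to the vertex $v(j)$ at its end of the edge, and its Lorentz index is contracted with an index of $V_{v(j)}$.

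At one loop the skeletons are polygons. The pure gauge term $\mathrm{Tr}\log(-D^2+M^2)$ is the loop with one vertex $V=1$ and an extra factor $-1/s$.

### 2.2 Resistances and the Gaussian average

Let $G$ have $L$ loops, and let edge $e$ carry momentum $q_e=\sum_lB_{le}k_l$. Define

$$
\Omega=B\,\mathrm{diag}(s)B^T,\qquad \mathcal U=\det\Omega,\qquad C=B^T\Omega^{-1}B,\qquad
d\mu=\frac{\prod_e ds_e\,e^{-s_eM_e^2}}{(4\pi)^{Ld/2}\,\mathcal U^{d/2}} . \tag{2.3}
$$

Regard edge $e$ as a wire of resistance $s_e$, with coordinate $\tau\in[0,s_e]$ measured from the tail. Join two points $a,b$ by a simple path of length $l$, which covers a signed length $w_e$ of edge $e$. Minimizing the dissipated power over loop currents gives the effective resistance

$$
R_{ab}=l-\sum_{e,f}w_eC_{ef}w_f,\qquad
\partial_a\partial_bR_{ab}=2C_{ef}-2\delta_{ef}\,\delta(\tau_a-\tau_b). \tag{2.4}
$$

In the second equation $a$ lies on $e$, $b$ lies on $f$, and $\partial_a=\partial/\partial\tau_a$.

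We next pass to the worldline representation by the standard time slicing. Move the marks to distinct interior points of their edges, keeping their order. They will be returned to the ends after all position integrals are done. Divide the edges into cells of length $\delta$, and use

$$
\int\frac{d^d\zeta}{(4\pi\delta)^{d/2}}\,e^{-\zeta^2/4\delta}\,e^{\zeta\cdot D}=1+\delta D^2+O(\delta^2).
$$

An extra factor $\zeta_\mu/2\delta$ in the integrand gives $D_\mu+O(\delta)$ instead, and so represents a mark. The operator $e^{\zeta\cdot D}$ is parallel transport along a straight segment. Hence, as $\delta\to0$,

$$
\mathcal A_G=\int d\mu\,\Big\langle\prod_j\eta_j\int d^dy\;W[y+x]\Big\rangle,\qquad \eta_j=\tfrac12\dot x(\tau_j). \tag{2.5}
$$

Here $x$ is a polygonal image of $G$ with one corner fixed. The functional $W$ is the contraction of the $V_v$ with the Wilson lines $\mathrm P\exp\int A\cdot dx$ of the edges. The average is normalized and has weight $\exp(-\frac14\int\dot x^2)$. Its quadratic form is the Laplacian of the network, so each component of $x_a-x_b$ has variance $2R_{ab}$ for corners $a,b$.

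### 2.3 Covariant derivative expansion

Since $W$ is gauge invariant, for each $y$ we may evaluate it in the Fock–Schwinger gauge $x_\mu A_\mu(y+x)=0$. In this gauge [15],

$$
V(y+x)=\sum_{n\ge0}\frac{(x\cdot D)^n}{n!}V(y),\qquad
A_\nu(y+x)=\sum_{n\ge0}\frac{x_\mu\,(x\cdot D)^n}{n!\,(n+2)}F_{\mu\nu}(y). \tag{2.6}
$$

All Taylor coefficients are thus covariant tensors at $y$. Those of $V$ are the symmetrized covariant derivatives, denoted $V_{;\rho_1\dots\rho_n}$. Those of $A$ satisfy the gauge condition

$$
\partial_{(\rho_1}\cdots\partial_{\rho_n}A_{\nu)}=0,\qquad n\ge0 . \tag{2.7}
$$

Our gauge building block is the Taylor coefficient

$$
\begin{aligned}
F_{\mu\nu;\rho_1\dots\rho_n}&\equiv\partial_{\rho_1}\cdots\partial_{\rho_n}(\partial_\mu A_\nu-\partial_\nu A_\mu)\\
&=\frac1{n+2}\Big[2D_{(\rho)}F_{\mu\nu}+\sum_{i=1}^n\big(D_{(\mu\hat\rho_i)}F_{\rho_i\nu}-D_{(\nu\hat\rho_i)}F_{\rho_i\mu}\big)\Big].
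\end{aligned} \tag{2.8}
$$

Here $D_{(\cdots)}$ is a symmetrized product, $\rho$ is the full index list, and $\hat\rho_i$ is the list with $\rho_i$ omitted. For $n=0,1$ this is just $F_{\mu\nu}$ and $D_\rho F_{\mu\nu}$. For any $n$ it has the same term linear in $A$ as $D_{\rho_1}\cdots D_{\rho_n}F_{\mu\nu}$. By (2.6), the two differ only by terms with at least two field strengths.

### 2.4 Removing self-contractions

The integral $\int d^dy\,W[y+x]$ is unchanged by a common shift of all corners. Each order of its Taylor series is therefore a polynomial in differences of corners. Wick's theorem then involves only the contractions of the $\eta_j$ and of such differences, for example

$$
\langle(x_a-x_b)_\mu(x_c-x_d)_\nu\rangle=(-R_{ac}+R_{ad}+R_{bc}-R_{bd})\,\delta_{\mu\nu}. \tag{2.9}
$$

We may use any contraction rule that reproduces these values, whether or not it comes from a positive measure. We choose $\delta_{\mu\nu}$ times

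$$
g_{ab}=-R_{ab},\qquad
g_{jb}=-\tfrac12\partial_j\big(R_{jb}-R_{j\,v(j)}\big),\qquad
g_{jj'}=-\tfrac14\partial_j\partial_{j'}R_{jj'} \tag{2.10}
$$

for the pairs $x_ax_b$, $\eta_jx_b$ and $\eta_j\eta_{j'}$, respectively. A vertex is then never contracted with itself or with its own marks.

Now expand the Wilson lines, and call each insertion of $\dot x\cdot A$ a *dot*. A dot has no self-contractions either. At a fraction $p$ of a cell whose corners have mutual resistance $r\le\delta$, linear interpolation gives $-2p(1-p)r$ for $xx$ and $-(1-2p)r/\delta$ for $\dot xx$. The first tends to zero. The second is bounded and averages to zero over each cell.

Delta functions arise only when two velocities are contracted, and each dot or mark has one velocity. A delta function therefore never multiplies an oscillating or discontinuous factor at the same point, and the limit $\delta\to0$ is unambiguous. A delta function between two dots has weight $\frac12$ if they are consecutive on an edge, and zero otherwise.

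We draw each contraction as a dotted line, and refer to vertices, dots and marks together as *nodes*. A *pattern* consists of an ordered list of dots on each edge and a number $n_{ab}$ of lines between each pair of nodes. Each mark has exactly one line. No line joins a node to itself, or a mark to its own vertex.

At each dot $a$, one line $\ell_a$ ends on $\dot x$ and carries the index of $A$. The other lines carry Taylor derivatives. Let $\mathcal M(\ell)$ be the resulting monomial in the Taylor coefficients (2.6), and let $\partial_a^\ell$ be $\partial_a$ acting only on the factor $g_\ell$ of line $\ell$. Wick's theorem for the exponentials $e^{x\cdot\partial}$ gives

$$
\mathcal A_G=\sum_{\rm patterns}\frac1{\prod_{a<b}n_{ab}!}\int d^dy\int d\mu\int d\tau
\sum_{(\ell_a)}\Big[\prod_{{\rm dots}\ a}\partial_a^{\ell_a}\prod_\ell g_\ell\Big]\mathcal M(\ell). \tag{2.11}
$$

The $\tau$ integral runs over the positions of the dots, in their given order on each edge.

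## 3 Minimal covariant diagrams

The monomials $\mathcal M(\ell)$ are gauge invariant, but they are linearly dependent because of (2.7). We now remove this dependence, one pattern at a time.

### 3.1 Centered derivatives

Equation (2.7) says that $\sum_{\ell_a}\mathcal M(\ell)=0$ for each dot $a$, with the choices at the other dots held fixed. We may therefore subtract from $\partial_a^{\ell_a}$ in (2.11) any operator that does not depend on $\ell_a$. If $n_a$ lines end on $a$, we replace $\partial_a^\ell$ by

$$
\nabla_a^\ell=\partial_a^\ell-\frac1{n_a}\sum_{\ell'\ni a}\partial_a^{\ell'},\qquad\text{so that}\qquad\sum_{\ell\ni a}\nabla_a^\ell=0 . \tag{3.1}
$$

These operators commute. Dots with fewer than two lines do not contribute.

### 3.2 Solving the Bianchi identities

Number the lines within each bundle of parallel lines. For each dot, list the distinct nodes joined to it in some fixed order $b_1,\dots,b_m$. Any choice of order is allowed.

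A *diagram* $\mathcal D$ is a pattern in which every dot is either single or a member of exactly one pair:

- A *single* dot carries a label $i\in\{1,\dots,m-1\}$. It stands for $F_{\mu\nu;\rho\dots}$, with $\mu$ on the first line to $b_i$ and $\nu$ on the first line to $b_{i+1}$.
- A *pair* consists of two dots joined by at least two lines. They stand for $F_{\mu\nu;\rho\dots}$ and $F_{\mu\nu;\sigma\dots}$, with $\mu$ and $\nu$ on the first two of these lines.

The remaining lines at a dot carry the indices after the semicolon. Together with the vertex factors $V_{v;\rho\dots}$, this defines a gauge-invariant monomial $\mathcal O_{\mathcal D}$.

Let $\omega_a^\ell$ be any commuting quantities with $\sum_{\ell\ni a}\omega_a^\ell=0$ at each dot. To a single dot with label $i$, and to a pair, assign the factors

$$
\Lambda_a=\sum_{k>i}\;\sum_{\ell\ {\rm joining}\ a,b_k}\omega_a^\ell,\qquad
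\Xi_{ab}=-\frac12\sum_{\substack{\ell\neq\ell'\\ {\rm both\ joining}\ a,b}}\omega_a^\ell\,\omega_b^{\ell'} . \tag{3.2}
$$

Then, with the sum on the right running over the diagrams of the given pattern,

$$
\sum_{(\ell_a)}\Big[\prod_a\omega_a^{\ell_a}\Big]\mathcal M(\ell)
=\sum_{\mathcal D}\Big[\prod_{\rm single}\Lambda_a\prod_{\rm pairs}\Xi_{ab}\Big]\mathcal O_{\mathcal D}. \tag{3.3}
$$

To prove this, say that $a$ *points to* the node at the other end of $\ell_a$. Taylor derivatives commute, so the choice of $\ell_a$ within a bundle matters only when two dots point to each other. In that case they use either the same line or different lines. Suppressing all other indices, the two possibilities are

$$
X=\partial_\mu A_\nu\otimes\partial_\mu A_\nu,\qquad Y=\partial_\mu A_\nu\otimes\partial_\nu A_\mu,\qquad X-Y=\tfrac12F_{\mu\nu;\dots}\otimes F_{\mu\nu;\dots}.
$$

The last equality is exact by the definition (2.8). If the bundle has only one line, only the same-line case occurs.

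On the left of (3.3), replace every $Y$ by $X-(X-Y)$ and expand. Each dot points to one node, so the factors $-(X-Y)$ in any term occupy disjoint pairs of dots. Summing over the lines $\ell\ne\ell'$ of such a pair gives $\Xi_{ab}\,F_{\mu\nu;\dots}\otimes F_{\mu\nu;\dots}$.

Once these pairs are fixed, the sums at the other dots are unrestricted, and no $Y$ is left. We may thus put the index of $A$ at each of these dots on the first line of the chosen bundle. The sums then factorize. Write $[b]$ for the tensor at $a$ with the index of $A$ on the first line to $b$, and $\lambda_k$ for the sum of $\omega_a^\ell$ over the lines to $b_k$. Since $\sum_k\lambda_k=0$,

$$
\sum_{k=1}^m\lambda_k[b_k]=\sum_{i=1}^{m-1}\Big(\sum_{k>i}\lambda_k\Big)\big([b_{i+1}]-[b_i]\big). \tag{3.4}
$$

By (2.8), the difference on the right is the field strength of a single dot with label $i$. Its coefficient is $\Lambda_a$. This proves (3.3).

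### 3.3 Completeness

Consider all integrated monomials that contain each $V_v$ once, field strengths inserted on the edges, and covariant derivatives acting on these factors. Lorentz indices are contracted with the metric. We show that the $\int\mathcal O_{\mathcal D}$ span them.

Fix the number $n$ of Lorentz contractions. The number $N$ of field strengths is at most $n$, and we use downward induction on $N$. Modulo terms with larger $N$, the derivatives on each factor commute.

Suppose a derivative is contracted with another index of the same factor. Move it to the outside and integrate by parts. In each resulting term this contraction joins two different factors, and no other contraction has changed. Repeating this removes all such contractions. Also $F_{\mu\mu}=0$.

Again modulo terms with larger $N$, replace the factors by $V_{;\rho\dots}$ and $F_{\mu\nu;\rho\dots}$. The monomial now has the form of the left side of (3.3). At each dot, $\omega=1$ on the line of $\nu$, $\omega=-1$ on the line of $\mu$, and $\omega=0$ otherwise. It is therefore a combination of the $\mathcal O_{\mathcal D}$, which completes the induction.

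### 3.4 Independence

Suppose that $\sum_{\mathcal D}r_{\mathcal D}\int\mathcal O_{\mathcal D}=0$ for a finite set of nonzero constants $r_{\mathcal D}$. The relation is assumed to hold in every dimension, for arbitrary vertex tensors and arbitrary matrix-valued connections on the edges. We derive a contradiction in three steps.

**Linearization.** Among the diagrams in the relation, take one with the fewest dots. Let it have $N_e$ dots on edge $e$. In terms of matrix units $E_{ab}$ with indices $0,\dots,N_e$, choose on that edge

$$
A_\mu=\sum_{a=1}^{N_e}\xi_{a\mu}\,e^{ik_a\cdot x}E_{a-1,a}.
$$

Let $V_v$ have one nonzero internal component, with index $0$ on each outgoing edge and $N_e$ on each incoming edge. Set it equal to $e^{ik_v\cdot x}$ times a vector $z_j$ for each of its marks.

Only terms with exactly $N_e$ factors of $A$ on each edge survive. A diagram with another distribution of dots has too many on some edge, and vanishes. In the remaining diagrams $D$ becomes $\partial$ and $F$ is linearized. The relation reduces to a polynomial in scalar products of the $k$'s, $\xi$'s and $z$'s. This polynomial vanishes whenever $K=\sum_vk_v+\sum_ak_a=0$.

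**Momentum conservation.** Diagrams have no self-contractions, so the polynomial does not contain $k_v^2$, $k_a^2$, $\xi_a\cdot k_a$ or $z_j\cdot k_{v(j)}$. Give arbitrary values to all other scalar products. Then fix the listed ones by requiring that $K$ be orthogonal to every vector. Each condition determines exactly one of them.

The resulting symmetric form has $K$ in its kernel, so it descends to the quotient by $K$. Every complex symmetric matrix is a Gram matrix in sufficiently high dimension. The chosen values are therefore realized by complex vectors with $K=0$, and the polynomial vanishes identically.

**Separating the diagrams.** A monomial in the scalar products determines the pattern, the node to which each dot points, and the choice of $X$ or $Y$ for dots that point to each other. Hence the relation holds separately for each pattern.

Fix a pattern that occurs in the relation. Among its diagrams, choose a set $\Pi$ of pairs that is maximal under inclusion. Single dots use only first lines and never produce $Y$. Monomials with $Y$ on exactly the pairs of $\Pi$ therefore come only from diagrams whose set of pairs is $\Pi$. On these monomials, the diagrams reduce to a common nonzero factor times tensor products of the differences $[b_{i+1}]-[b_i]$. These products are linearly independent. Their coefficients $r_{\mathcal D}$ must vanish, which is the contradiction.

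The diagrams thus form a basis. For a given skeleton and number of contractions, there are exactly as many diagrams as independent operators.

### 3.5 Summary: recipe for matching at any loop order

Inserting (3.3) with $\omega=\nabla$ into (2.11) gives our main result:

$$
\boxed{\;\mathcal A_G=\sum_{\mathcal D}c_{\mathcal D}\int d^dx\,\mathcal O_{\mathcal D},\qquad
c_{\mathcal D}=\frac1{\prod_{a<b}n_{ab}!}\int d\mu\int d\tau\,\prod_{\rm single}\Lambda_a\prod_{\rm pairs}\Xi_{ab}\prod_\ell g_\ell\;} \tag{3.5}
$$

| Element of diagram | Factor in the operator | Factor in the coefficient |
|---|---|---|
| vertex with $n$ lines | $V_{v;\rho_1\dots\rho_n}$ | $1$ |
| mark | a Lorentz index of $V_{v(j)}$ | $1$ |
| dotted line | contraction of two indices | $g_\ell$, Eq. (2.10) |
| single dot | $F_{\mu\nu;\rho\dots}$ | $\Lambda_a$, Eq. (3.2) with $\omega=\nabla$ |
| pair of dots | $F_{\mu\nu;\rho\dots}$ and $F_{\mu\nu;\sigma\dots}$ | $\Xi_{ab}$, Eq. (3.2) with $\omega=\nabla$ |

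*Table 1. Building blocks of minimal covariant diagrams.*

The procedure is as follows.

1. List the skeletons at the desired loop order, including counterterm vertices, with their usual signs and symmetry factors.
2. Compute the resistances from (2.4).
3. Add dots and lines. Each mark has one line and each dot at least two. No line joins a node to itself, or a mark to its own vertex. With $n$ lines and $r$ marks, the operator dimension is $2n-r$ plus that of the vertex tensors.
4. Declare the dots single or paired in all allowed ways. Each outcome is one basis operator.
5. Read off its coefficient from (3.5). The position integrals are elementary, and leave scalar vacuum integrals of the skeleton (Appendix A).
6. For a specific model, substitute the vertex tensors and eliminate the heavy background fields by their hard equation of motion.

Steps 2–5 are model independent. Step 6 can create new relations, for example when two vertices coincide or a vertex itself contains $F_{\mu\nu}$. Equation (3.5) remains valid in those cases.

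## 4 Examples

### 4.1 The universal effective action through dimension six

Consider a skeleton without marks, as for any scalar potential in a gauge background. Each vertex is a covariantly constant tensor plus terms of dimension at least one. A diagram with three lines can then contribute at dimension six only if no line ends on a vertex.

This leaves seven types of diagram. Three have no dots, and zero, one or two lines. The others are a dot joined to two vertices, a pair with two lines, a pair with three lines, and a triangle of single dots. At every loop order, therefore,

$$
\begin{aligned}
\mathcal A_G=\int d^dx\int d\mu\,\Big[&1-\sum_{u<v}R_{uv}D^u\!\cdot\! D^v+\frac12\Big(\sum_{u<v}R_{uv}D^u\!\cdot\! D^v\Big)^2
+\sum_{e,\;u<v}\alpha_e^{uv}F^e_{\mu\nu}D^u_\mu D^v_\nu\\
&+\sum_{e\le f}\big(\beta_{ef}F^e_{\mu\nu}F^f_{\mu\nu}+\gamma_{ef}F^e_{\mu\nu;\rho}F^f_{\mu\nu;\rho}\big)
+\sum_{e\le f\le g}\chi_{efg}F^e_{\mu\nu}F^f_{\nu\rho}F^g_{\rho\mu}\Big]\prod_vV_v ,
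\end{aligned} \tag{4.1}
$$

up to terms of dimension greater than six. Here $D^v$ acts only on $V_v$, and repeated derivatives are symmetrized. The factor $F^e$ is inserted on edge $e$, in the order written.

For a dot with two lines, $\nabla^1=-\nabla^2=\frac12(\partial^1-\partial^2)$. For a pair with $n$ mutual lines and no others, $\Xi_{ab}\,g^n=\frac{n-1}2g^{n-2}H_{ab}$, where

$$
H_{ab}=R_{ab}\,\partial_a\partial_bR_{ab}-\partial_aR_{ab}\,\partial_bR_{ab}.
$$

Equation (3.5) then gives

$$
\begin{gathered}
\alpha_e^{uv}=\frac12\int d\tau\,(R_{au}\partial_aR_{av}-R_{av}\partial_aR_{au}),\qquad
\beta_{ef}=\frac14\int d\tau\,H_{ab},\\
\gamma_{ef}=-\frac16\int d\tau\,R_{ab}H_{ab},\qquad
\chi_{efg}=-\frac18\int d\tau\,\Theta ,
\end{gathered} \tag{4.2}
$$

with $a,b,c$ on $e,f,g$, and

$$
\Theta=(\partial_a^{ab}-\partial_a^{ca})(\partial_b^{bc}-\partial_b^{ab})(\partial_c^{ca}-\partial_c^{bc})\,R_{ab}R_{bc}R_{ca}. \tag{4.3}
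$$

The delta functions in $H$ and $\Theta$ multiply expressions that vanish on their support, and can be dropped.

The first two integrals have short closed forms on any graph. Put $K_{ef}=s_eC_{ef}s_f$. By (2.4), the resistance from a dot at fraction $p$ of edge $e$ to a point outside that edge is linear in $p$, up to a term $K_{ee}\,p(1-p)$. Between two dots on $e$ separated by a fraction $p$, it is $s_ep-K_{ee}p^2$. Writing $t,h$ and $t',h'$ for the ends of $e$ and $f\ne e$, we find

$$
\begin{aligned}
\alpha_e^{uv}&=\tfrac12(R_{tu}R_{hv}-R_{tv}R_{hu})+\tfrac16K_{ee}(R_{tu}+R_{hv}-R_{tv}-R_{hu}),\\
\beta_{ef}&=\tfrac14(R_{tt'}R_{hh'}-R_{th'}R_{ht'})+\tfrac16K_{ef}(K_{ee}+K_{ff}),\\
\beta_{ee}&=\tfrac18s_e^2-\tfrac1{12}s_eK_{ee}+\tfrac1{24}K_{ee}^2 .
\end{aligned} \tag{4.4}
$$

The masses enter only through $d\mu$. The UOLEA and its heavy-light extension [3, 5] are the case of (4.1) in which $G$ is a polygon.

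### 4.2 One loop: nondegenerate masses and dimension eight

We first check the terms with two $U$ insertions and four derivatives. Take a loop with vertices $\bar U,U$ and two edges of arbitrary masses, and scale $s_1+s_2$ to one. Then $K_{ef}=s_es_f$, and the resistance between the vertices is $R=s_1s_2$.

In [4] these terms are determined by the traces of four words,

$$
\bar UD_\mu D_\nu D_\mu D_\nu U,\quad \bar UD_\mu D_\nu D_\mu UD_\nu,\quad \bar UD_\mu D_\nu UD_\mu D_\nu,\quad \bar UD_\mu D_\nu UD_\nu D_\mu .
$$

Table 2 shows how they occur when the commutators in our operators are expanded.

| Operator | Integrand from (4.1), (4.4) | Coefficients of the four words |
|---|---|---|
| $\bar U_{;\mu\nu}U_{;\mu\nu}$ | $R^2/2$ | $(\frac12,-2,3,1)$ |
| $\bar U_{;\mu}F_{\mu\nu}U_{;\nu}$ | $-R^2/2-s_1^2R/3$ | $(1,-2,1,-1)$ |
| $U_{;\mu}F_{\mu\nu}\bar U_{;\nu}$ | $-R^2/2-s_2^2R/3$ | $(0,0,1,-1)$ |
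| $\bar UF_{\mu\nu}F_{\mu\nu}U$ | $s_1^2/8-s_1^3/12+s_1^4/24$ | $(2,0,0,0)$ |
| $\bar UF_{\mu\nu}UF_{\mu\nu}$ | $R^2/4+R(s_1^2+s_2^2)/6$ | $(0,0,2,-2)$ |

*Table 2. Comparison with the diagrams for $f_{12},\dots,f_{15}$ in [4].*

The weighted sum is $(\frac16s_1^4,\ \frac23s_1^3s_2,\ R^2,\ R^2)$. A diagram of [4] with $m$ derivatives on the first edge has Schwinger integrand $4s_1^ms_2^{4-m}/[m!(4-m)!]$, apart from its symmetry factor. The two results agree before any mass-dependent integration.

Dimension eight tests the rules for dots with three lines. Consider the terms in $\mathrm{Tr}\,e^{D^2}$ with three dots $a,b,c$, where $n_{bc}=2$ and $n_{ab}=n_{ca}=1$. Fix $a$ at the origin of a loop of unit length. Let $u_1,u_2,u_3$ be the arcs $ab,bc,ca$, and put $R_i=u_i(1-u_i)$ and $d_i=\partial/\partial u_i$. We omit the common factor $(4\pi)^{-d/2}$ and integrate over $u_1+u_2+u_3=1$.

If all three dots are single, the operator is $\mathrm{tr}\,F_{\kappa\lambda}F_{\lambda\nu;\mu}F_{\nu\kappa;\mu}$. The delta functions cancel, and the coefficient is

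$$
-\frac1{36}\int(d_1+d_3)(2d_1+d_2)(2d_3+d_2)\,R_1R_2^2R_3=\frac1{140}. \tag{4.5}
$$

If $b,c$ are paired, the operator is $\mathrm{tr}\,F_{\kappa\lambda}F_{\mu\nu;\lambda}F_{\mu\nu;\kappa}$. Here $\Xi_{bc}=\frac14(\partial_b^1-\partial_b^2)(\partial_c^1-\partial_c^2)+\frac14\Lambda_b\Lambda_c$, with $\Lambda_b,\Lambda_c$ as in the previous diagram. The coefficient is

$$
-\frac18\int(d_1+d_3)\,R_1(1-2R_2)R_3+\frac14\cdot\frac1{140}=-\frac5{1008}+\frac1{560}=-\frac1{315}. \tag{4.6}
$$

After converting to hermitian field strengths and multiplying by $4!$, these are the terms with coefficients $-\frac6{35}i$ and $-\frac8{105}i$ in $O_4$ of [15]. There they were obtained by computer reduction.

### 4.3 Open covariant derivatives in a heavy-light loop

Next consider $\mathrm{Tr}\,(\bar Z_\nu D_\nu e^{sD^2}D_\mu Z_\mu e^{tD^2})$, with the first edge heavy and the second light. Put $T=s+t$, $x=s/T$ and $y=t/T$. Place $\bar Z$ at $\tau=0$ and $Z$ at $\tau=s$, with marks $j$ and $j'$. Equation (2.10) gives

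$$
g_{jb}=\theta(\tau_b-\tau_j)-\frac{\tau_b}T,\qquad
g_{j'b}=\frac{s-\tau_b}T-\theta(\tau_{j'}-\tau_b),\qquad g_{jj'}=-\frac1{2T}.
$$

There are four diagrams with two lines. Their sum is

$$
\int d\mu\;\mathrm{tr}\Big[\frac{xy}2\bar Z_{\mu;\rho}Z_{\mu;\rho}-y^2\bar Z_{\nu;\mu}Z_{\mu;\nu}
+\frac{y^2+2y-1}2\bar Z_\nu F_{\nu\mu}Z_\mu-\frac{y^2}2\bar Z_\nu Z_\mu F_{\nu\mu}\Big]. \tag{4.7}
$$

In the third term, the contribution $y$ comes from the delta functions at the marks.

To reach the basis of [4], use $\bar Z_{\nu;\mu}Z_{\mu;\nu}\simeq\bar Z_{\nu;\nu}Z_{\mu;\mu}+\bar Z_\nu[F_{\nu\mu},Z_\mu]$ under the integrated trace. In the $\overline{\rm MS}$ scheme, $16\pi^2\int d\mu$ becomes $-\int_0^1dx\,(L_M+\log x)$, where $L_M=\log(M^2/\mu^2)$. Then $16\pi^2$ times (4.7) is the trace of

$$
\begin{aligned}
&\Big(\frac5{72}-\frac{L_M}{12}\Big)\bar Z_{\mu;\rho}Z_{\mu;\rho}+\Big(\frac{L_M}3-\frac{11}{18}\Big)\bar Z_{\nu;\nu}Z_{\mu;\mu}\\
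&\quad+\Big(\frac1{18}-\frac{L_M}6\Big)\bar Z_\nu F_{\mu\nu}Z_\mu+\Big(\frac{L_M}6-\frac{11}{36}\Big)\bar Z_\nu Z_\mu F_{\mu\nu}.
\end{aligned} \tag{4.8}
$$

All four coefficients agree with the $P^2Z_{HL}Z_{HL}^\dagger$ terms of [4], which required nine diagrams and a reconstruction of the operators.

### 4.4 Sunset graphs at any loop order

Let $L+1$ edges run from a vertex $u$ to a vertex $v$. Then $R_{uv}=\rho\equiv(\sum_e1/s_e)^{-1}$ and $K_{ef}=s_e\delta_{ef}-\rho$. For distinct edges $e,f,g$, with $s=s_e$ and $t=s_f$, Eq. (4.4) and Appendix B give

$$
\begin{gathered}
\alpha_e^{uv}=-\frac{\rho(2s+\rho)}6,\qquad
\beta_{ee}=\frac{2s^2+\rho^2}{24},\qquad
\beta_{ef}=\frac{\rho(\rho-2s-2t)}{12},\\
\gamma_{ee}=-\frac{3s^3+3\rho s^2+4\rho^3}{360},\qquad
\gamma_{ef}=\frac{\rho\,[3s^2+5st+3t^2+4\rho(s+t)-4\rho^2]}{180},\\
\chi_{eee}=-\frac{8s^3+6\rho^2s+\rho^3}{360},\qquad
\chi_{eef}=\frac{\rho\,(24s^2+20st-8\rho s+10\rho t-\rho^2)}{360},\qquad \chi_{efg}=0 .
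\end{gathered} \tag{4.9}
$$

Cyclic symmetry gives $\chi_{eff}=\chi_{ffe}$.

Suppose now that both vertices are the same constant invariant tensor of a simple gauge group. Inserting generators $T^A$ and $T^B$ on edges $e$ and $f$ gives $w_{ef}\delta^{AB}$, where $w$ is symmetric and $\sum_fw_{ef}=0$ by invariance. The same weights multiply the nonzero cubic terms, because two of their generators appear in a commutator.

It is customary to eliminate $F_{\mu\nu;\rho}F_{\mu\nu;\rho}$ in favor of $(D_\mu F_{\mu\nu})^2$, using

$$
\int\mathrm{tr}\,F_{\mu\nu;\rho}F_{\mu\nu;\rho}=\int\mathrm{tr}\,\big[2(D_\mu F_{\mu\nu})^2-4F^3\big],\qquad F^3\equiv F_{\mu\nu}F_{\nu\rho}F_{\rho\mu}.
$$

From (4.9), $\chi_{eef}+\chi_{ffe}-4\gamma_{ef}=\rho^2(\rho-s-t)/12$. This is a function of $s$ plus the same function of $t$, so $\sum_fw_{ef}=0$ moves it onto single edges. The whole $F^3$ term becomes a sum over edges, with $F^3$ inserted on edge $e$ and coefficient

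$$
\frac{X_e}{90},\qquad X_e=\int d\mu\,\big(s_e^3+3\rho s_e^2+6\rho^2s_e\big). \tag{4.10}
$$

For $L=1$ and unit vertices, the two integrands add up to $(s_1+s_2)^3$. This reproduces the heat-kernel coefficient $1/90$, as it must.

### 4.5 Integrating out a scalar triplet: the triple gauge operator

Finally, take the real triplet model of [4], with mass $M$ and coupling $\kappa\,\phi^\dagger\sigma^I\phi\,\Phi^I$. We compute the two-loop term of order $\kappa^2$ in the coefficient $c_{3W}$ of $\mathcal O_{3W}=\frac g6\epsilon^{IJK}W^{I\mu}{}_\nu W^{J\nu}{}_\rho W^{K\rho}{}_\mu$.

In real components the interaction is $\frac12\kappa_{Iab}\Phi_I\phi_a\phi_b$, with $\kappa_{Iab}\kappa_{Jab}=4\kappa^2\delta_{IJ}$ and $\kappa_{Iab}\kappa_{Icb}=3\kappa^2\delta_{ac}$. The traces over the two real multiplets satisfy $\mathrm{tr}_\phi F^3=\frac12\mathrm{tr}_\Phi F^3$.

The sunset has masses $(M,0,0)$ and enters the Euclidean action with a factor $-\frac14$. Let $X_H$ and $X_L$ denote (4.10) for the heavy edge and for a light edge. Using Appendix A, the sunset contribution to the coefficient of $\mathrm{tr}_\Phi F^3$ is

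$$
-\frac{\kappa^2}{360}(4X_H+3X_L)=-\frac{\kappa^2}{360\,(16\pi^2M^2)^2}\Big(\frac4\epsilon+17-8L_M\Big). \tag{4.11}
$$

The one-loop coefficient is $-\frac1{180}(4\pi)^{-d/2}\Gamma(1+\epsilon)(M^2)^{-1-\epsilon}$. Inserting the $\overline{\rm MS}$ counterterm $\delta M^2=2\kappa^2/(16\pi^2\epsilon)$ into it adds

$$
\frac{\kappa^2}{360\,(16\pi^2M^2)^2}\Big(\frac4\epsilon+4-4L_M\Big). \tag{4.12}
$$

The light-mass counterterm gives a scaleless integral. The poles cancel. Normalizing to the known one-loop value [2], we obtain

$$
c_{3W}=\frac1{16\pi^2}\frac{g^2}{60M^2}\Big[1+\frac{\kappa^2}{16\pi^2M^2}\Big(\frac{13}2-2\log\frac{M^2}{\mu^2}\Big)\Big]. \tag{4.13}
$$

The explicit $\mu$ dependence cancels against the running $dM^2/d\log\mu=4\kappa^2/16\pi^2$. Two-loop terms from quartic couplings and quantum gauge fields are of different order in the couplings and are not included.

## 5 Conclusions

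We have constructed covariant diagrams for arbitrary vacuum graphs, proved that they form an operator basis, and expressed every coefficient by the single formula (3.5). Compared with existing approaches:

- The operator ansatz and linear equations of [4] are no longer needed, and the restriction to one loop is removed.
- The universal output is nonredundant from the start, unlike that of the multiloop formalisms [9–12]. One coefficient can be computed without computing the others.
- The reduction algorithm of [15, 16] is replaced by a product formula, which also covers nondegenerate masses, derivative vertices and higher loops.

We have not addressed relations that depend on the model or on the dimension. These include field redefinitions, color identities, evanescent operators and the treatment of $\gamma_5$. The scalar vacuum integrals must also be evaluated by standard methods. A natural next step is to apply (3.5) to the two-loop skeletons of a general gauge–Yukawa theory.

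## Appendix A: Master integrals

By (2.3) and (2.4), $\mathcal U g_\ell$ is a piecewise polynomial in the $s_e$ and the positions. After the position integrals, a diagram with $n$ lines is therefore $\int d\mu\,\mathcal U^{-n}$ times a polynomial in the $s_e$ with rational coefficients. Each monomial is a scalar vacuum integral in $d'=d+2n$ dimensions, as in [21]:

$$
\int\frac{d\mu}{\mathcal U^n}\prod_es_e^{\nu_e-1}=(4\pi)^{Ln}\int\prod_{l=1}^L\frac{d^{d'}k_l}{(2\pi)^{d'}}\prod_e\frac{\Gamma(\nu_e)}{(q_e^2+M_e^2)^{\nu_e}} . \tag{A.1}
$$

For the two-loop sunset with masses $(M,0,0)$, the standard result is

$$
\int\prod_{e=1}^3ds_e\,s_e^{\nu_e-1}\,\frac{e^{-s_1M^2}}{\mathcal U^{h}}
=(M^2)^{2h-\nu}\,\frac{\Gamma(h-\nu_2)\Gamma(h-\nu_3)\Gamma(\nu_2+\nu_3-h)\Gamma(\nu-2h)}{\Gamma(h)}, \tag{A.2}
$$

where $\nu=\nu_1+\nu_2+\nu_3$. A factor $\rho=s_1s_2s_3/\mathcal U$ raises $h$ and each $\nu_e$ by one. With $h=2-\epsilon$, the integrals (4.10) are

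$$
X_H=\mathcal N\Big[1+\frac{3\epsilon}h+\frac{6\epsilon(1+\epsilon)}{h(h+1)}\Big],\qquad
X_L=\mathcal N\Big[-1+\frac{3(2+\epsilon)}h-\frac{6(1+\epsilon)(2+\epsilon)}{h(h+1)}\Big], \tag{A.3}
$$

where

$$
\mathcal N=\frac{\Gamma(2+2\epsilon)\Gamma(1-\epsilon)^2\Gamma(\epsilon)}{(4\pi)^d\,\Gamma(2-\epsilon)\,M^{4+4\epsilon}}
\;\to\;\frac{1/\epsilon+3-2L_M+O(\epsilon)}{(16\pi^2M^2)^2}.
$$

The arrow includes the $\overline{\rm MS}$ scale factor. In units of $(16\pi^2M^2)^{-2}$, and up to $O(\epsilon)$, this gives $X_H=\frac1\epsilon+\frac{11}2-2L_M$ and $X_L=-\frac53$.

## Appendix B: Position integrals for sunset graphs

Each dot is differentiated exactly once, so the integrals (4.2) are unchanged if positions are measured as fractions of the edges. Put $K=s-\rho$ and $K'=t-\rho$.

**All dots on one edge.** At separation $u$ we have $R=su-Ku^2$ and $H=s^2-2KR$. Thus

$$
-6\gamma_{ee}=\int_0^1du\,(1-u)RH=\frac{s^3}6-\frac{s^2K}4+\frac{sK^2}5-\frac{K^3}{15}.
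$$

For three dots with gaps $u_1,u_2$ and $u=u_1+u_2$, Eq. (4.3) gives $\Theta=2s^3-4Ks^2u+4K^2su^2-4K^3uu_1u_2$. Hence

$$
-8\chi_{eee}=\int_{u<1}du_1du_2\,(1-u)\,\Theta=\frac{s^3}3-\frac{s^2K}3+\frac{sK^2}5-\frac{K^3}{45}.
$$

**Dots on two edges.** For positions $p$ on $e$ and $r$ on $f$, both in $[-\frac12,\frac12]$,

$$
R=\frac{s+t}4-Kp^2-K'r^2-2\rho\,pr .
$$

The identity $RH=\frac32R^2\partial_p\partial_rR-\frac16\partial_p\partial_rR^3$ gives

$$
-6\gamma_{ef}=\frac{\rho^3}3-3\rho\int R^2,\qquad
\int R^2=\frac{\rho^2}{15}+\frac{s^2+t^2}{30}+\frac{st}{18}+\frac{2\rho(s+t)}{45}.
$$

For two dots at $p<q$ on $e$, with $u=q-p$, and one dot at $r$ on $f$,

$$
\int dr\,\Theta=-\rho\big[(s-Ku)(w+4Kpq)+2Ksu^2\big],\qquad w=s+\frac{4t-\rho}3 .
$$

The integrals of $1,u,u^2,pq,upq$ over $p<q$ are $\frac12,\frac16,\frac1{12},0,-\frac1{120}$. Therefore

$$
8\chi_{eef}=\rho\Big[w\Big(\frac s2-\frac K6\Big)+\frac{K^2}{30}+\frac{Ks}6\Big].
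$$

**Dots on three edges.** The function $\Theta$ is odd under exchange of two dots. Its integral is a homogeneous cubic in $s_e,s_f,s_g,\rho$ that is antisymmetric in the first three variables. It is thus a constant times their Vandermonde product, and does not depend on $\rho$.

At $\rho=0$ we have $R_{ab}=\varphi_a+\varphi_b$, where $\varphi_a$ depends only on the position of $a$ and vanishes at both ends of its edge. Then $\Theta$ is a polynomial in the $\varphi$'s times $\varphi_a'\varphi_b'\varphi_c'$, which integrates to zero. Hence $\chi_{efg}=0$.
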